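\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\adj}{adj}

\title{Complete leading-order mass matrix parametrization\\ for pseudo-Dirac neutrinos in matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pseudo-Dirac neutrinos are usually described by three mass splittings. We find exactly when this description holds at leading order in matter and what replaces it otherwise. Each splitting is the vacuum value of an explicit rational function of the neutron potential. Two mass matrices with the same Dirac part are proved to give the same leading-order oscillations in a class of media if and only if these functions agree at the resonances of the media, up to three phases. In isoscalar matter the number of observable parameters grows from 3 to 15 across six explicit thresholds. The same functions give the Landau--Zener probabilities in smooth profiles. Three splittings suffice in the Sun up to 10 MeV. In a denser star, a mass matrix with exactly zero splittings can give sterile conversion of order one while remaining invisible at T2K.
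\end{abstract}

\section{Introduction}

Neutrino masses require an extension of the Standard Model, and it is not known whether this extension conserves lepton number. If Majorana masses are present but much smaller than Dirac masses, each neutrino splits into an almost degenerate pair. This is the pseudo-Dirac scenario.

Its effect on oscillations is normally summarized by three numbers, $m^2_{j\pm}=m_j^2\pm m_j|\epsilon_j|$. They were obtained from $M^\dagger M$ by Kobayashi and Lim \cite{KL} and from $M$ by de Gouv\^ea, Huang and Jenkins \cite{GHJ}. Gorin \cite{Gorin} compared the two derivations, concluded that three parameters suffice at leading order, and applied the vacuum formula to T2K.

The same description is used for solar \cite{AF,FPT}, supernova \cite{MPS} and atmospheric \cite{BGGP} neutrinos, all of which cross matter. Solar data limit two splittings to about $10^{-11}$ eV$^2$, and terrestrial data limit the third to about $10^{-5}$ eV$^2$ \cite{AFH,AF}. The description amounts to taking the Dirac and Majorana matrices simultaneously diagonal, as stated explicitly in \cite{AF}.

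Several effects beyond this picture are known. Off-diagonal Majorana masses correct the vacuum mixing matrix at first order, and Ref.~\cite{GHJ} kept such an entry in a two-generation Hamiltonian for hydrogen. General mixing angles were constrained in \cite{AFH,ADHTT}. Giunti, Kim and Lee \cite{GKL} found, for two generations, a resonance between $\nu_e$ and the sterile partner of $\nu_\mu$, driven by the difference of two splittings. Resonances of Dirac--Majorana neutrinos, including cases with degenerate masses, were studied in \cite{ET}, and level crossings with one sterile state in \cite{CMSV}.

To our knowledge, it has not been determined which parameters of the general $6\times6$ mass matrix survive at leading order in matter. Here we answer this question with a necessary and sufficient condition.

In Section \ref{s:gen} we will set up the evolution equation and an estimate that compares two evolutions.

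In Section \ref{s:mod} we will locate all resonances and use them to parametrize the mass matrix. We will show that the parameters are complete and independent (Theorem \ref{t:main}) and that they govern conversion in slowly varying matter (Theorem \ref{t:LZ}). Then we will apply the results to the Sun, a stellar envelope and T2K.

In Section \ref{s:fin} we will discuss the scope of the results and the remaining questions.

\section{General formalism}\label{s:gen}

Consider three active left-handed spinors $\nu_i$ and three sterile ones $s_i$. In the basis where the Dirac mass is diagonal, the mass matrix is
\begin{equation}
M=\begin{pmatrix}\eta\mu_L&m\\ m&\eta\mu_R\end{pmatrix},\qquad m=\diag(m_1,m_2,m_3).
\end{equation}
The matrices $\mu_L,\mu_R$ are complex symmetric and otherwise arbitrary. The factor $\eta\leqslant1$ counts powers of the Majorana masses, and leading order means $\eta\to0$.

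Let $U$ be the PMNS matrix of the Dirac limit, and put $u_i=U_{ei}^*$ and $w_i=|u_i|^2$. We assume that all $w_i$ are nonzero and that the $m_i$ are positive. We also assume that the three numbers $|m_i^2-m_j^2|$, $i<j$, are nonzero and different, as observed. Either mass ordering is allowed.

For a relativistic neutrino of energy $E$ we use the variable $t=x/2E$ and define
\begin{equation}
A=2\sqrt2\,G_FN_eE,\qquad B=\sqrt2\,G_FN_nE=rA,\qquad r=\frac{N_n}{2N_e}.
\end{equation}
The evolution operator obeys $i\dot S=HS$, where $H$ is $M^\dagger M$ plus the matter term. Without any expansion in $\eta$,
\begin{equation}\label{H}
H=H_0+\eta W(D)+\eta^2Z,\qquad
H_0=\begin{pmatrix}h&0\\0&m^2\end{pmatrix},\qquad
W(D)=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},
\end{equation}
\begin{equation}
h=m^2+A\,uu^\dagger-B,\qquad D=\mu_L^*m+m\mu_R,\qquad Z=\diag(\mu_L^\dagger\mu_L,\mu_R^\dagger\mu_R).
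\end{equation}
The oscillation probabilities are $P_{\alpha\beta}=|(US_{\rm act}U^\dagger)_{\beta\alpha}|^2$, where $S_{\rm act}$ is the active block of $S$.

The antineutrino Hamiltonian is the transpose of (\ref{H}) with $A\to-A$. Transposition reverses the profile and exchanges $\alpha$ with $\beta$. Antineutrinos are therefore covered by allowing $A<0$.

Every complex $3\times3$ matrix $D$ occurs. Indeed $D_{jj}=m_j\epsilon_j$ with $\epsilon_j=(\mu_L^*+\mu_R)_{jj}$. For $i\neq j$, the map from $(\mu_L^*)_{ij},(\mu_R)_{ij}$ to $D_{ij},D_{ji}$ has determinant $m_j^2-m_i^2\neq0$.

By a \emph{model} we mean a Hamiltonian (\ref{H}) with any constant $D$ and any constant Hermitian block-diagonal $Z$. All models have the same $m$ and $U$. The \emph{three-splitting models} are those with diagonal $D$ and $Z=0$.

A \emph{profile} is a piecewise $C^1$ function $(A(t),r(t))$ on $0\leqslant t\leqslant T$. We write $\Var$ for total variation including jumps, $\|\cdot\|$ for the operator norm, and $e_j$ for the basis vectors of $\mathbb C^3$. In the estimates we use units with $\Delta m^2_{21}=1$.

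Our main tool is the Schrieffer--Wolff transformation \cite{SW} in the form of an inequality.

\begin{lemma}\label{l:comp}
Let $S,S'$ be the evolution operators on $[0,T]$ of Hermitian $H(t),H'(t)$. For any piecewise $C^1$ matrix function $Y$, put $\mathcal E=H(1+Y)-(1+Y)H'$. Then
\begin{equation}\label{comp}
\|S-S'\|\leqslant 2\sup\|Y\|+\Var Y+\int_0^T\|\mathcal E\|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Between jumps, $\frac{d}{dt}[S^\dagger(1+Y)S']=S^\dagger(i\mathcal E+\dot Y)S'$. Integrating and adding the jumps gives
$\|S^\dagger(1+Y(T))S'-1-Y(0)\|\leqslant\Var Y+\int\|\mathcal E\|\,dt$.
Since $\|S^\dagger S'-1\|=\|S-S'\|$, the bound follows.
\end{proof}

\section{Modeling}\label{s:mod}

\subsection{Mass matrix parametrization}

Fix a sterile state $s_j$. Let $k,l$ be the other two indices and put $d_i=m_i^2-m_j^2$. A point $(A,r)$ is \emph{resonant for $j$} if $m_j^2$ is an eigenvalue of $h$.

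The determinant of a diagonal matrix plus a rank-one matrix gives
\begin{equation}\label{det}
\det(h-m_j^2)=\prod_i(d_i-B)+A\sum_iw_i\prod_{n\neq i}(d_n-B)=A\,q_j,
\end{equation}
\begin{equation}\label{q}
q_j=(1-r)B^2-\big[(1-w_k-r)d_k+(1-w_l-r)d_l\big]B+(w_j-r)d_kd_l .
\end{equation}
An equivalent form is
\begin{equation}\label{f}
q_j=(B-d_k)(B-d_l)\,[f_j(B)-r],\qquad f_j(B)=w_j+\sum_{i\neq j}\frac{w_iB}{B-d_i}.
\end{equation}
So vacuum is resonant for all three sterile states. At fixed composition each of them has up to two further resonances.

Let $A\neq0$ and $(h-m_j^2)v=0$ with $v\neq0$. In components, $(B-d_i)v_i=Au_i\,u^\dagger v$. If $u^\dagger v$ were zero, $v$ would have a single nonzero component, which contradicts $u_i\neq0$. Hence $B\neq d_i$ for every $i$, and $v$ is proportional to the vector $v_j(B)$ with components
\begin{equation}\label{v}
(v_j)_j=1,\qquad (v_j)_i=\frac{u_i}{u_j}\,\frac{B}{B-d_i}\quad(i\neq j).
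\end{equation}
This formula also holds in vacuum, where $v_j(0)=e_j$. Vectors (\ref{v}) with different $B$ are not proportional. The same argument, with any number in place of $m_j^2$, shows that all eigenvalues of $h$ are simple.

The coupling of the resonant active state to $s_j$ defines the \emph{running splitting}
\begin{equation}\label{G}
\boxed{\;G_j(B)=v_j(B)^\dagger De_j=m_j\epsilon_j+\sum_{i\neq j}\frac{U_{ei}}{U_{ej}}\,\frac{B}{B-m_i^2+m_j^2}\,D_{ij}\;}
\end{equation}
Its value at $B=0$ is the usual splitting parameter.

The function $N_j(B)=(B-d_k)(B-d_l)G_j(B)$ is a polynomial of degree at most two, and it determines the column $De_j$:
\begin{equation}\label{inv}
D_{jj}=\frac{N_j(0)}{d_kd_l},\qquad D_{kj}=\frac{U_{ej}}{U_{ek}}\,\frac{N_j(d_k)}{d_k(d_k-d_l)},
\end{equation}
with the same formula for $k\leftrightarrow l$. The linear map $De_j\mapsto N_j$ is thus a bijection. By Lagrange interpolation, the values of $G_j$ at any three distinct points are independent complex coordinates for this column. When all nine resonances are real and those of each $s_j$ are distinct, their nine couplings parametrize $D$.

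\subsection{Completeness of the parameters}

A class of media, together with a range of energies, is described by a compact set $\Omega$ of points $(A,r)$. We assume that $\Omega$ contains a point with $A=0$ and a point with $A\neq0$. Let
\begin{equation}
\mathcal B_j=\{\,rA:\ (A,r)\in\Omega\text{ is resonant for }j\,\},\qquad n_j=\min(3,|\mathcal B_j|).
\end{equation}
Each $\mathcal B_j$ contains zero.

Pseudo-Dirac oscillations develop over $T\sim1/\eta$. We say that two models \emph{agree at leading order on $\Omega$} in the channel $\alpha\to\beta$ if, for every constant $C$,
\begin{equation}\label{equiv}
\lim_{\eta\to0}\ \sup|P_{\alpha\beta}-P'_{\alpha\beta}|=0 .
\end{equation}
The supremum is over all profiles with values in $\Omega$, with $T\leqslant C/\eta$ and $\Var A+\Var r\leqslant C$. The profiles need not be adiabatic or continuous.

\begin{theorem}\label{t:main}
For two models with running splittings $G_j$ and $G_j'$ the following are equivalent.
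\begin{itemize}
\item[(i)] They agree at leading order on $\Omega$ in all channels.
\item[(ii)] They agree at leading order on $\Omega$ in at least one channel.
\item[(iii)] There are phases $\varphi_1,\varphi_2,\varphi_3$ such that $G_j'(B)=e^{i\varphi_j}G_j(B)$ for all $j$ and all $B\in\mathcal B_j$.
\end{itemize}
Hence leading-order oscillations on $\Omega$ depend on exactly $\sum_j(2n_j-1)$ real parameters in addition to those of the Dirac limit.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

\medskip\noindent\emph{(iii) implies (i).}
Rephasing the sterile states does not change $S_{\rm act}$, so we may set $\varphi_j=0$. Then $y_j=(D-D')e_j$ is orthogonal to the kernel of $h-m_j^2$ at every point of $\Omega$.

Apply Lemma \ref{l:comp} with
\[
Y=\eta\begin{pmatrix}0&-X\\X^\dagger&0\end{pmatrix},\qquad R=D-D'-(hX-Xm^2).
\]
Since $[H_0,Y]=-\eta W(hX-Xm^2)$, the first-order part of $\mathcal E$ is $\eta W(R)$. With $c_0=\|D\|+\|D'\|+\|Z\|+\|Z'\|$ we get
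\begin{equation}\label{est}
\|S-S'\|\leqslant\eta\,(2\sup\|X\|+\Var X)+\eta T\sup\|R\|+c_0\eta^2T\,(1+\sup\|X\|).
\end{equation}
For $\gamma>0$ choose
\[
Xe_j=(h-m_j^2+i\gamma)^{-1}y_j,\qquad\text{so that}\qquad Re_j=i\gamma\,(h-m_j^2+i\gamma)^{-1}y_j .
\]
Then $|Xe_j|\leqslant|y_j|/\gamma$, and the resolvent identity gives $\Var(Xe_j)\leqslant|y_j|\gamma^{-2}\Var h$. At fixed $\gamma$, the upper limit of (\ref{est}) as $\eta\to0$ is therefore at most $C\sup_\Omega\|R\|$, uniformly over the allowed profiles.

By the spectral theorem, $|Re_j|$ decreases monotonically as $\gamma\downarrow0$. Its limit is the length of the projection of $y_j$ on the kernel of $h-m_j^2$, which is zero. It is continuous on the compact set $\Omega$, so the convergence is uniform by Dini's theorem. Thus $\|S-S'\|\to0$ uniformly. This argument applies to any compact $\Omega$, including a single point.

\medskip\noindent\emph{(ii) implies (iii).} We use profiles made of finitely many constant layers.

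\emph{Step 1: long layers.} Take a point $a\in\Omega$. For each $j$ resonant at $a$, let $\hat v_j^a$ be the normalized vector (\ref{v}) and put $g_j^a=\hat v_j^{a\dagger}De_j$. These vectors are orthonormal. Let $D_a=\sum_jg_j^a\hat v_j^ae_j^\dagger$, with the sum over resonant $j$.

Then $W(D_a)$ commutes with $H_0$, and $(D-D_a)e_j$ is orthogonal to the kernel of $h-m_j^2$. By the first part of the proof, a layer of length $t=O(1/\eta)$ has the evolution operator
\[
e^{-iH_0t}\,e^{-i\eta tW(D_a)}+o(1).
\]
The function $e^{-iH_0t}$ is almost periodic, so it returns to any neighborhood of $1$ with bounded gaps in $t$. For any $\tau\geqslant0$ we can therefore choose $t=t(\eta)$ with $\eta t\to\tau$ and $e^{-iH_0t}\to1$. The choice is the same for both models.

For a layer $a$ followed by a layer $b$, the active block then tends to
\begin{equation}\label{F}
F=C_bC_a-\sum_j\sigma_j^a\sigma_j^b\,z_j\,\hat v_j^b\hat v_j^{a\dagger},\qquad z_j=g_j^bg_j^{a*}.
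\end{equation}
The sum is over the $j$ resonant at both points, and
\[
C_a=1+\sum_j\big(\cos|g_j^a\tau_a|-1\big)\hat v_j^a\hat v_j^{a\dagger},\qquad
\sigma_j^a=\frac{\sin|g_j^a\tau_a|}{|g_j^a|},
\]
with $\sigma_j^a=\tau_a$ if $g_j^a=0$. We keep $\tau_a,\tau_b$ so small that, in both models, $F$ is invertible and all $|g\tau|<\pi/2$.

\emph{Step 2: short layers.} Layers of fixed length act as in the Dirac theory when $\eta\to0$. We claim that their active evolution operators, multiplied together, are dense in $U(3)$ modulo phases. The argument is a standard one in quantum control \cite{Alt}.

The closure of a semigroup in a compact group is a group. Modulo the identity, its Lie algebra contains $im^2$ and $iuu^\dagger$. The square of ${\rm ad}(im^2)$ vanishes on diagonal matrices. On the real plane of anti-Hermitian matrices supported on the entries $(i,k)$ and $(k,i)$ it equals $-(m_i^2-m_k^2)^2$.

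These three eigenvalues are distinct, so the algebra contains the projection of $iuu^\dagger$ on each plane. This projection is nonzero because $u_iu_k^*\neq0$. Applying ${\rm ad}(im^2)$ gives the whole plane, and the three planes generate $su(3)$. This proves the claim.

Place finitely many short layers before and after the two long ones. For the given channel, (ii) now yields $|y^\dagger Fx|=|y^\dagger F'x|$ for a dense set of rays $x,y$, and hence for all $x,y\in\mathbb C^3$. Thus $F'x$ is parallel to $Fx$ for every $x$. It follows that
\begin{equation}\label{FF}
F'=cF,\qquad |c|=1,
\end{equation}
where $c$ may depend on the two long layers.

\emph{Step 3: moduli and phases.} Put $\tau_a=0$ and $\tau_b>0$. Then $F=C_b$ and $F'=C_b'$ are positive matrices, so $c=1$. This gives $|g_j'^{\,b}|=|g_j^b|$. Hence $|G_j'|=|G_j|$ on $\mathcal B_j$, and the two models have the same $C_a,C_b,\sigma_j^a,\sigma_j^b$.

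Next let $a,b$ be resonant for the same $j$, with $B_a\neq B_b$ and $\tau_a,\tau_b>0$. Apply $F'-cF=0$ to $\hat v_j^a$ and multiply by $C_b^{-1}$:
\[
(1-c)\cos|g_j^a\tau_a|\;\hat v_j^a=\frac{\sigma_j^a\sigma_j^b}{\cos|g_j^b\tau_b|}\,(z_j'-cz_j)\,\hat v_j^b .
\]
The two vectors are linearly independent, so $c=1$ and $z_j'=z_j$. Therefore $G_j'(B_b)G_j'(B_a)^*=G_j(B_b)G_j(B_a)^*$ for all $B_a,B_b\in\mathcal B_j$. This is (iii).

Finally, by (\ref{inv}) the restrictions of $G_j$ to $\mathcal B_j$ form a complex vector space of dimension $n_j$. Removing one phase leaves $2n_j-1$ real parameters.
\end{proof}

In a three-splitting model each $G_j$ is constant. This gives the exact range of validity of the usual description.

\begin{corollary}\label{c:three}
A mass matrix agrees at leading order on $\Omega$ with some three-splitting model if and only if $G_j(B)=m_j\epsilon_j$ for all $j$ and all $B\in\mathcal B_j$. This holds for every mass matrix if and only if $\Omega$ contains no resonance with $A\neq0$.

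If no $q_j$ vanishes on $\Omega$, then for every profile in $\Omega$ the three-splitting model with the same $\epsilon_j$ satisfies
\begin{equation}\label{rate}
|P_{\alpha\beta}-P'_{\alpha\beta}|\leqslant K\big[\eta\,(1+\Var A+\Var r)+\eta^2T\big],
\end{equation}
where $K$ depends on neither $\eta$ nor the profile.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem \ref{t:main} and the independence of the values of $G_j$. For (\ref{rate}), let $y_j$ be $De_j$ with its $j$-th entry set to zero, and choose
\[
Xe_j=\frac{\adj(h-m_j^2)\,y_j}{A\,q_j}.
\]
The numerator is a polynomial in $A$ and $r$. At $A=0$ the adjugate is $d_kd_l\,e_je_j^\dagger$, which annihilates $y_j$, so the numerator is divisible by $A$. Thus $X$ is a rational function without poles on $\Omega$, and it is bounded and Lipschitz there. By (\ref{det}) we have $R=0$. Now use (\ref{est}) and $|P-P'|\leqslant2\|S-S'\|$.
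\end{proof}

The cancellation of $A$ makes (\ref{rate}) uniform down to zero density, although the active--sterile gaps close there.

\subsection{Slowly varying matter}

In a star the neutrino passes through a resonance without staying in it. Conversion of order one then requires $T\sim1/\eta^2$. We will show that it is controlled by the same numbers $G_j(B)$.

Let $r$ be constant and different from all $w_j$. Let $A(t)=a(s)$, where $s=\eta^2t$ and $a\in C^2[0,\ell]$. A \emph{crossing} is a value of $s$ at which some $q_j$ vanishes. At a crossing $a\neq0$, because $q_j\neq0$ at $B=0$. We assume the following.
\begin{itemize}
\item Each crossing is an interior point, corresponds to a simple root of $q_j$, and has $a'(s)\neq0$. There are then finitely many crossings.
\item If the profile reaches vacuum, then all $\epsilon_j=0$.
\end{itemize}
By Lemma \ref{l:comp} with $Y=0$, restoring nonzero $\epsilon_j$ changes $S$ by at most $\eta T\max_j m_j|\epsilon_j|$. The second assumption thus describes splittings whose vacuum oscillation length is much larger than the star.

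We use the basis formed by the three eigenvectors of $h$, with eigenvalues $\lambda_i$, and the three sterile states.

\begin{theorem}\label{t:LZ}
In this basis
\begin{equation}
S=\Phi_nL_n\Phi_{n-1}\cdots L_1\Phi_0+O(\eta^{1/4}),
\end{equation}
where the $\Phi$'s are diagonal unitary matrices. There is one factor $L$ for each coincidence $\lambda_i=m_j^2$ at a crossing, in the order of occurrence. It is a rotation in the plane of these two states, with squared cosine
\begin{equation}\label{p}
p=\exp\left[-\frac{2\pi\,w_j\,\eta^2|G_j(B)|^2}{\big|B\,(df_j/dB)\,(dB/dt)\big|}\right].
\end{equation}
\end{theorem}

Factorization over separate crossings is a familiar idea; see \cite{WZ} for a rigorous two-level treatment. We give a proof because here the profile may end at the degenerate vacuum point. The only outside input is the Landau--Zener formula \cite{Zener}. It states that, for the equation
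\begin{equation}\label{LZ}
i\frac{d\chi}{d\tau}=\begin{pmatrix}\kappa\tau&g\\g^*&0\end{pmatrix}\chi
\end{equation}
on $[-\tau_0,\tau_0]$, the squared moduli of the diagonal entries of the evolution operator tend to $e^{-2\pi|g|^2/|\kappa|}$ as $\tau_0\to\infty$.

\begin{proof}
The eigenvalues of $h$ are simple, so its normalized eigenvectors can be chosen analytic in $A$. In the moving basis the Hamiltonian is $\Lambda+\eta\tilde W+\eta^2\tilde Z$. Here $\Lambda=\diag(\lambda_i,m_j^2)$, and $\tilde W$ has only active--sterile entries. The matrix $\tilde Z$ is block diagonal and includes the derivative of the basis. All three are $C^1$ in $s$, and $\Lambda$ is $C^2$. Surround each crossing $s_0$ by a window $|s-s_0|\leqslant\delta=\eta^{3/4}$.

\emph{Outside the windows.} Let $\zeta(s)$ be the distance to the nearest crossing, capped at 1. For indices $a,b$ in different blocks put $(Y_1)_{ab}=-\tilde W_{ab}/(\Lambda_a-\Lambda_b)$.

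This is regular at vacuum. There $\lambda_j-m_j^2=(w_j-r)A+O(A^2)$, while the corresponding entry of $\tilde W$ is analytic in $A$ and vanishes at $A=0$ because $\epsilon_j=0$.

The matrix $Q=\tilde Z+\tilde WY_1$ is block diagonal, and its diagonal part $Q_d$ is real. For $a\neq b$ in the same block put $(Y_2)_{ab}=-Q_{ab}/(\Lambda_a-\Lambda_b)$. These denominators are bounded away from zero. All other entries of $Y_1,Y_2$ are zero. The matrices $Y_1,Y_2,Q$ are $O(1/\zeta)$, and their $s$-derivatives are $O(1/\zeta^2)$.

Apply Lemma \ref{l:comp} with $Y=\eta Y_1+\eta^2Y_2$ and $H'=\Lambda+\eta^2Q_d$. The terms of order $\eta$ and $\eta^2$ in $\mathcal E$ are $\tilde W+[\Lambda,Y_1]$ and $Q-Q_d+[\Lambda,Y_2]$, and both vanish. Hence $\mathcal E=O(\eta^3/\zeta^2)$. Since $dt=ds/\eta^2$, the evolution on each interval outside the windows is diagonal up to $O(\eta/\delta)=O(\eta^{1/4})$.

\emph{Inside a window.} The pairs of levels that cross at $s_0$ are disjoint, since neither block of $\Lambda$ is degenerate. Take $Y=\eta Y_1$ with the entries of these pairs removed. Then $Y$ and its variation are $O(\eta)$. Let $H'$ be the linearization of $\Lambda$ at $s_0$ plus the entries of $\eta\tilde W(s_0)$ for the crossing pairs.

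Now $\mathcal E=O(\delta^2+\eta\delta+\eta^2)$, and the window has length $2\delta/\eta^2$ in $t$. Lemma \ref{l:comp} gives an error $O(\delta^3/\eta^2)=O(\eta^{1/4})$. In the variable $\tau=(s-s_0)/\eta$, each crossing pair of $H'$ obeys (\ref{LZ}) up to a common phase, with
\[
|g|=|G_j(B)|/|v_j(B)|,\qquad \kappa=d\lambda_i/ds,\qquad \tau_0=\eta^{-1/4}.
\]

To compare with $\tau_0=\infty$, apply Lemma \ref{l:comp} to (\ref{LZ}) on an interval where $|\tau|\geqslant\tau_0$. Take
\[
Y=\frac1{\kappa\tau}\begin{pmatrix}0&-g\\g^*&0\end{pmatrix},\qquad
H'=\diag\Big(\kappa\tau+\frac{|g|^2}{\kappa\tau},\,-\frac{|g|^2}{\kappa\tau}\Big).
\]
Then $\mathcal E=O(\tau^{-2})$, so the tails are diagonal up to $O(1/\tau_0)$. The moduli of the entries for the window therefore equal their Landau--Zener limits up to $O(\eta^{1/4})$. Any $2\times2$ unitary matrix is a rotation multiplied on both sides by diagonal phases. This gives the factorization.

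\emph{The exponent.} Near a crossing, $x=\lambda_i-m_j^2$ solves the secular equation $\sum_nw_nB/(B+x-d_n)=r$. Differentiate it at $x=0$ and use $\sum_nw_nB^2/(B-d_n)^2=w_j|v_j|^2$. The result is
\[
\frac{d\lambda_i}{dB}=\frac{B}{w_j|v_j|^2}\,\frac{df_j}{dB}.
\]
The norm $|v_j|$ cancels in $|g|^2/|\kappa|$, which gives (\ref{p}).
\end{proof}

\subsection{Probing the scenario}

The numbers below are evaluations of the closed formulas above. We take the inputs of \cite{Gorin}, reading $\sin^2\theta_{13}=0.0218$ for the misprinted $0.218$:
\begin{itemize}
\item $\sin^2\theta_{12}=0.307$, so that $(w_1,w_2,w_3)=(0.6779,\,0.3003,\,0.0218)$;
\item $\Delta m^2_{21}=7.53\cdot10^{-5}$ eV$^2$ and $\Delta m^2_{32}=2.44\cdot10^{-3}$ eV$^2$;
\item normal ordering with $m_1=0.01$ eV.
\end{itemize}

\paragraph{Isoscalar matter.} For $r=1/2$, with $B$ in units of $10^{-5}$ eV$^2$, Eq.~(\ref{q}) gives
\begin{align*}
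2q_1&=B^2-243.57B+673.9,\\
2q_2&=B^2-236.04B+733.8,\\
2q_3&=B^2+7.96B-58697 .
\end{align*}
All six roots are real. In these units $|B|=3.816\,\rho E$, with $\rho$ in g/cm$^3$ and $E$ in GeV. Table \ref{tab} lists the roots and the count of Theorem \ref{t:main}.

\begin{table}[ht]
\centering
\begin{tabular}{rcccc}
\hline
$B$ [$10^{-5}$ eV$^2$] & $\rho E$ [g\,cm$^{-3}$\,GeV] & active level & sterile state & parameters\\
\hline
$0$ & $0$ & each $j$ & $s_j$ & 3\\
$2.80$ & $0.73$ & 1 & $s_1$ & 5\\
$3.15$ & $0.83$ & 2 & $s_2$ & 7\\
$232.9$ & $61.0$ & 2 & $s_2$ & 9\\
$238.3$ & $62.5$ & 3 & $s_3$ & 11\\
$240.8$ & $63.1$ & 2 & $s_1$ & 13\\
$-246.3$ & $64.5$ & 2 ($\bar\nu$) & $\bar s_3$ & 15\\
\hline
\end{tabular}
\caption{Resonances for $N_n=N_e$. The last column is the number of real leading-order parameters when all values of $\rho E$ up to the given one are available.}
\label{tab}
\end{table}

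The last row combines neutrinos and antineutrinos. Theorem \ref{t:main} applies to each separately. For generic matrices $\epsilon_j\neq0$, and the common point $B=0$ forces the two sets of phases $\varphi_j$ to coincide. All of $D$ is then determined up to sterile rephasing.

Thus the three-splitting description holds for all mass matrices below $\rho E\approx0.73$ g\,cm$^{-3}$\,GeV. Once this value is reached, it fails for generic ones. This remains true for $\mu_L=0$, since the first column of $m\mu_R$ is arbitrary.

\paragraph{The Sun.} Solar matter has $N_e\leqslant105\,N_A$ cm$^{-3}$ and $0.06\leqslant r\leqslant0.25$. For $E\leqslant10$ MeV this gives $0\leqslant B\leqslant4.03\cdot10^{-5}$ eV$^2<\Delta m^2_{21}$. Bounding each term of (\ref{f}) separately, we find
\begin{align*}
f_1-r&\geqslant0.677-0.346-0.001-0.25>0,\\
f_2-r&\geqslant0.300-0.001-0.25>0,\\
f_3-r&\leqslant0.022+0.016-0.06<0 .
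\end{align*}
No $q_j$ vanishes, so (\ref{rate}) applies to the Sun and the vacuum path after it. When all Majorana entries are of the same order, the assumption of simultaneous diagonalization in \cite{AF} therefore involves no loss of generality at leading order.

\paragraph{Conversion without splittings.} Take $\mu_L=0$, and let $(\mu_R)_{12}=(\mu_R)_{21}=\mu$ be the only nonzero Majorana entries. Assign charge $+1$ to $\nu_1,s_2,\nu_3$ and $-1$ to $s_1,\nu_2,s_3$. The mass matrix couples only opposite charges, so its singular values come in equal pairs. All three vacuum splittings vanish exactly, and the three-splitting description predicts no sterile conversion.

The matter term violates this charge, and $D_{21}=m_2\mu$ gives $G_1(B)\neq0$ for $B\neq0$. Consider isoscalar matter whose density falls monotonically from above the first resonance to zero. The lowest active level meets only that resonance. By Theorem \ref{t:LZ}, its survival probability tends to (\ref{p}), with no dependence on the phases $\Phi$. Absorbing $\eta$ in $\mu$, and writing $\ell_\rho$ for the density scale height at the resonance, we obtain
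\begin{equation}
p=\exp\left[-0.371\,\frac{\pi\,m_2^2|\mu|^2\,\ell_\rho}{E\,B}\right],\qquad B=2.80\cdot10^{-5}\ \text{eV}^2 .
\end{equation}
At $E=15$ MeV the resonance lies at $\rho\approx49$ g/cm$^3$, a density found in supernova envelopes. For $|\mu|=10^{-4}$ eV and $\ell_\rho=3\cdot10^4$ km the formula gives $p\approx0.48$. At leading order, about half of the flux in this level becomes sterile.

\paragraph{T2K.} At a short baseline there is a simple bound for every profile. Again absorb $\eta$ in the masses, and first set $Z=0$. For an initially active state, the sterile component has norm at most $\|D\|t$. The active component therefore differs from the Dirac one by at most $\|D\|^2T^2/2$. Restoring $Z$ adds at most $\|Z\|T$, so
\begin{equation}
|P_{\alpha\beta}-P^{\rm Dirac}_{\alpha\beta}|\leqslant\|D\|^2T^2+2\|Z\|T .
\end{equation}
For $L=295$ km and $E=0.6$ GeV we have $T=1246$ eV$^{-2}$. The previous example has $\|D\|=m_2|\mu|$ and $\|Z\|=|\mu|^2$, so it changes every T2K probability at this energy by less than $3\cdot10^{-5}$.

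\section{Discussion and Conclusion}\label{s:fin}

We have classified the leading-order oscillations of three pseudo-Dirac neutrinos in ordinary matter, for arbitrary left- and right-handed Majorana masses. The observables are the values of the three functions (\ref{G}) at the available resonances, up to three phases. Any single oscillation channel is sensitive to all of them.

The three-parameter description of \cite{KL,GHJ,Gorin} is the case in which vacuum is the only resonance. Corollary \ref{c:three} extends it, with an error bound, to non-resonant media, and shows that it fails for generic matrices in any larger class.

Bounds on the three splittings therefore do not by themselves bound sterile conversion in a dense star. The conversion probability (\ref{p}) involves the running splitting at the resonance, which is independent of its vacuum value.

Both theorems are asymptotic in the Majorana masses, and we have not evaluated the constants in their error terms. The necessity part of Theorem \ref{t:main} uses freely chosen layered profiles, so a given source will reveal only some of the parameters. Absorption and neutrino self-interactions are not included.

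Two questions follow naturally.

The first is how strongly a Galactic supernova could constrain off-diagonal Majorana masses. Answering it requires Eq.~(\ref{p}) to be combined with realistic fluxes and density profiles.

The second concerns the mechanism of mass generation. If $\mu_L=0$, the matrix $m^{-1}D$ must be symmetric up to sterile rephasing. By (\ref{inv}) this is a set of relations among the resonant couplings, and it remains to be seen whether any of them can be tested in practice.

\end{document}
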